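# On the stable calculation of Maslov indices

Claude

*Autonomous unpublished manuscript*

**Abstract**

The canonically invariant recipe of Pletyukhov and Brack for the Maslov index of a periodic orbit covers isolated orbits of moderate instability. We give a method that covers isolated and degenerate orbits of any instability, in any dimension, and we determine its error tolerance exactly. The orbit is cut into time slices, whose scattering matrices are combined from the middle outwards. The index of an isolated orbit is correct whenever the error *per slice* is below a spectral gap, however many slices there are. No method that is correct on exact data tolerates more, and our bound on the length of the slices is also sharp. As a consequence, one fixed floating-point precision yields the indices of all periodic orbits of a uniformly hyperbolic set, at a cost linear in the period.

## 1 Introduction

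In Gutzwiller's trace formula [1], every periodic orbit carries a phase fixed by its Maslov index. Resolving fine spectral details requires long orbits, and in a chaotic system their monodromy matrices are exponentially large. One must therefore extract an exact integer from increasingly ill-conditioned data.

The standard prescriptions [2] use coordinates that follow the orbit. Sugita [3] expressed the index through a winding number and the stability angles, and Pletyukhov and Brack [4] turned his formula into a recipe free of such coordinates. They point out two limitations. The recipe does not cover degenerate families, and they found it reliable only for $|{\rm tr}\,M_{\rm red}|\lesssim 40$, where $M_{\rm red}$ is the stability matrix.

For exact data the theory is well developed. The Maslov index is a Conley–Zehnder index [5, 6], whose degenerate cases and repetitions are treated in [7, 8, 9]. It can be expressed through unitary matrices [10] or, for sufficiently short time steps, through finite quadratic forms [11]. On the numerical side, there are schemes for the index relative to a fixed Lagrangian plane [12]. For periodic orbits there is a winding method [13] and a recent crossing count whose output is explicitly not certified [14]. Interval arithmetic has certified the indices of particular orbits of the restricted three-body problem [15]. To our knowledge, none of these works gives an accuracy requirement that is uniform in the period and the instability.

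The purpose of this paper is to give such a requirement in optimal form. Our main result is theorem 1 in section 2.4, and section 2.6 shows that its thresholds cannot be improved. Section 3 applies it to floating-point arithmetic and to long unstable orbits. All results are analytical.

## 2 General formalism

### 2.1 Trace formulae and definition of the index

For isolated orbits as well as for families, the oscillating level density has the form

$$\delta g(E)=\sum_{\rm po}{\cal A}_{\rm po}\cos\Big[\frac{S_{\rm po}}{\hbar}-\frac{\pi}{2}\sigma_{\rm po}\Big].$$

The index $\sigma_{\rm po}$ is determined by the matrizant $M(t)$, which solves

$$\dot M=JH''(t)M,\qquad M(0)=I,\qquad J=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix}.\tag{1}$$

We allow $H''$ to be any real symmetric, piecewise continuous matrix of period $T$. All matrix norms are operator norms.

We write a complex displacement $\xi=(q,p)$ in terms of the amplitudes $a=(q-ip)/\sqrt2$ and $b=(q+ip)/\sqrt2$. Then $J=i\Sigma$ with $\Sigma={\rm diag}(I,-I)$. A real symplectic matrix $G$ acts by $a'=Pa+Qb$, $b'=\bar Qa+\bar Pb$ and conserves $|a|^2-|b|^2$. The map from the *inputs* $(a,b')$ to the *outputs* $(a',b)$ is therefore unitary:

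$$S(G)=\begin{pmatrix}\tau&\rho\\ \rho'&\tau'\end{pmatrix}=\begin{pmatrix}(P^\dagger)^{-1}&Q\bar P^{-1}\\-\bar P^{-1}\bar Q&\bar P^{-1}\end{pmatrix}.\tag{2}$$

Up to conventions, this scattering matrix is the one used by Schulz-Baldes [10]. It has the same fixed vectors as $G$, and $\det S=\det P/\det\bar P$. The polar decomposition of $G$ gives

$$\|\rho\|=\|\rho'\|=\tanh\ln\|G\|<1.\tag{3}$$

For a matrix $X$ with eigenvalues $\lambda_j$ in the closed unit disc, let

$$\Phi(X)=\sum_j{\rm Arg}(1-\lambda_j),$$

with principal values and ${\rm Arg}\,0=0$. A *lifted unitary* is a pair $(U,\psi)$ with $U$ unitary, $\psi$ real and $\det U=e^{2i\psi}$. Choosing its eigenphases $\theta_j$ so that $\sum_j\theta_j=2\psi$, we define

$${\rm ind}(U,\psi)=\frac{\psi-\Phi(U)}{\pi}=\sum_jf(\theta_j),\qquad f(\theta)=\frac12\Big(\Big\lfloor\frac{\theta}{2\pi}\Big\rfloor+\Big\lceil\frac{\theta}{2\pi}\Big\rceil\Big).\tag{4}$$

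The two expressions agree because ${\rm Arg}(1-e^{i\theta})=(\theta-\pi)/2$ for $0<\theta<2\pi$.

The index of a symplectic path $M(t)$ starting at $I$ is ${\rm ind}(S(M),\psi)$ at its end point, where $\psi(t)=\arg\det P(t)$ is continued from $\psi(0)=0$. It counts the passages of eigenphases through $2\pi\mathbb Z$, with half weights at the ends. This is the Conley–Zehnder index as extended by Robbin and Salamon [7].

Three properties follow from (4).

1. The index is additive under direct sums.
2. Multiplying the path by a loop along which $\det P$ winds $m$ times adds $2m$.
3. The index is unchanged by deformations that keep $\dim\ker(M-I)$ fixed at the end point, since then no eigenphase reaches or leaves $2\pi\mathbb Z$. In particular it is invariant under symplectic conjugation.

### 2.2 Removal of the trivial block

Consider a periodic orbit of an autonomous Hamiltonian, with velocity $v=J\nabla H\neq0$ and $e=v/|v|$. The matrizant transports the line of $e$ and the tangent space $(Je)^\perp$ of the energy shell. Take a periodic orthogonal symplectic frame $F(t)$ with first column $e(t)$ and winding number $m_F$. In this frame the map induced on $(Je)^\perp/\mathbb Re$ is a path $M_{\rm red}(t)$. The Maslov index and the degeneracy of the $r$th repetition are

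$$\sigma_r={\rm ind}\big(M_{\rm red}|_{[0,rT]}\big)+2rm_F,\qquad d_r=\dim\ker\big(M_{\rm red}(T)^r-I\big).\tag{5}$$

We take (5) as the definition and refer to [2, 3, 6] for its role in the trace formula. For a family, $\sigma_r$ may be a half integer.

For a generic isolated orbit, the path can be deformed into a loop times a normal form [3]. By (4), an elliptic block with angle $\chi_i\in(0,2\pi)$ contributes $2f(r\chi_i)$. Each of the $n_{\rm ih}$ inverse-hyperbolic blocks contributes $r$, and the other blocks contribute zero. With $m$ the total winding number, this is Sugita's formula

$$\sigma_r=\sum_i\Big(1+2\Big\lfloor\frac{r\chi_i}{2\pi}\Big\rfloor\Big)+rn_{\rm ih}+2mr .$$

The frame $F$ never has to be constructed. Fix any $\kappa>0$ and replace the Hessian in (1) by

$$H''_\kappa=H''-\kappa\,\big[e(Je)^{\rm T}+(Je)e^{\rm T}\big].\tag{6}$$

This adds $\kappa[ee^{\rm T}-(Je)(Je)^{\rm T}]$ to $JH''$. The new matrizant $M_\kappa$ maps $v(0)$ to $\exp(\kappa t)\,v(t)$, and solutions tangent to the energy shell change only by multiples of $v$. Hence $F(t)^{-1}M_\kappa(t)F(0)$ is block triangular, with diagonal blocks

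$$\lambda(t),\quad M_{\rm red}(t),\quad 1/\lambda(t),\qquad\text{where}\quad\lambda(t)=\exp(\kappa t)\,|v(t)|/|v(0)|.\tag{7}$$

Conjugation with ${\rm diag}(s,I,1/s)$, for $s\to0$, deforms the off-diagonal blocks to zero. Since $\lambda(rT)\ne1$, the degeneracy at the end point remains $d_r$ throughout. The path ${\rm diag}(\lambda,1/\lambda)$ has index zero, because its scattering matrix is real and $\psi=0$. Properties 1–3 then give

$$\sigma_r={\rm ind}\big(M_\kappa|_{[0,rT]}\big),\qquad d_r=\dim\ker\big(M_\kappa(T)^r-I\big).\tag{8}$$

From now on we drop the subscript $\kappa$ and calculate the quantities (8) for an arbitrary linear system (1).

### 2.3 Calculation of the index from finitely many steps

We cut the period at $0=t_0<\dots<t_n=T$, with $n=2c$ even. The *steps* $G_k=M(t_k)M(t_{k-1})^{-1}$ are obtained by integrating (1) afresh from $I$ on each slice. Put

$$S_k=S(G_k),\qquad \ell=\max_k\int_{t_{k-1}}^{t_k}\|H''(t)\|\,{\rm d}t .$$

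**Lemma 1.** *The eigenphases of $S(M(t))$ move with speed at most $\|H''(t)\|$. Consequently, for $\ell<\pi$ the eigenphases of $S_k$ lie in $[-\ell,\ell]$, and the continued phase of the $k$th slice is*

$$\psi_k=\Phi(-S_k).\tag{9}$$

*Proof.* Keep the input $x=(a,b')$ fixed. Let $y=Sx=(a',b)$, $\xi=(a,b)$ and $\xi'=M\xi=(a',b')$. From $\dot\xi'=i\Sigma H''\xi'+M\dot\xi$ and $M^\dagger\Sigma M=\Sigma$ we get

$$y^\dagger\dot y=\xi'^\dagger\Sigma\dot\xi'-\xi^\dagger\Sigma\dot\xi=i\,\xi'^\dagger H''\xi' .$$

The eigenphases can be chosen piecewise differentiable, with $i\dot\theta=y^\dagger\dot y$ for a suitable unit eigenvector $x$ [16, chapter II, §5]. For an eigenvector $|a'|=|a|$, so $|\xi'|=|x|=1$. Thus $|\dot\theta|\le\|H''\|$. Equation (9) follows from ${\rm Arg}(1+e^{i\theta})=\theta/2$ for $|\theta|<\pi$. ∎

The condition $\ell<\pi$ does not involve $N$. By contrast, the determinant phase followed in [4] can advance by $N\ell$ in one slice.

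Two lifted unitaries, $V$ followed by $W$, are joined by eliminating the amplitudes between them. With $R=(I-\rho_V\rho'_W)^{-1}$ this gives Redheffer's product [17], which we supplement by a phase:

$$W\star V=\begin{pmatrix}\tau_WR\tau_V&\rho_W+\tau_WR\rho_V\tau'_W\\ \rho'_V+\tau'_V\rho'_WR\tau_V&\tau'_V(I+\rho'_WR\rho_V)\tau'_W\end{pmatrix},\qquad \psi_{W\star V}=\psi_W+\psi_V-\Phi(\rho_V\rho'_W).\tag{10}$$

By (3), it is defined whenever one factor comes from a symplectic matrix. By construction $S(G')\star S(G)=S(G'G)$.

Our recipe is the following *two-sided sweep*. Start from $W_0=I$ with phase zero, lift the $S_k$ by (9), and form

$$W_j=S_{c+j}\star(W_{j-1}\star S_{c+1-j}),\qquad j=1,\dots,c.\tag{11}$$

If $\psi$ is the phase of $W_c$, then

$$\sigma_r=\sum_{z^r=1}{\rm ind}(Z^{-1}W_c,\psi),\qquad Z={\rm diag}(zI,\bar zI).\tag{12}$$

One sweep thus serves for all repetitions. The sum over $z$ is Bott's iteration formula [8], and the matrix $Z$ appears in [10].

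We derive (12) in a form suited to the error analysis. Attach amplitudes $(a_k,b_k)$ to the *site* $t_k$. Apply all $S_k$ simultaneously, so that $S_k$ maps its inputs $(a_{k-1},b_k)$ to its outputs $(a_k,b_{k-1})$. Then feed each output back as the input of the same name, with $a_0=\bar za_n$ and $b_n=zb_0$.

This defines a unitary *ring matrix* $U_z$ of size $2Nn$, similar to the bond scattering matrix of a quantum graph [18]. It is used only in proofs. The feedback consists of two cyclic shifts with opposite twists and has determinant one. Hence $U_z$ is lifted by $\Psi=\sum_k\psi_k$.

**Lemma 2.** *Let a lifted unitary $(U,\psi)$ be split into blocks, with $U_{22}$ of even size and of spectral radius below one. Put $V=U_{11}+U_{12}(I-U_{22})^{-1}U_{21}$. Then $(V,\psi-\Phi(U_{22}))$ is a lifted unitary with the same index and the same multiplicity of the eigenvalue $1$.*

*Proof.* For each $x$ there is a unique $y$ such that the second component of $U(x,y)$ is $y$, and then $U(x,y)=(Vx,y)$. So $V$ is unitary, and its fixed vectors correspond to those of $U$. For $U(s)={\rm diag}(sI,I)\,U$ we have

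$$\det(I-U(s))=\det(I-U_{22})\,\det(I-sV).$$

Every unitary $X$ satisfies $\det(I-X)=\det(-X)\,\overline{\det(I-X)}$. Applying this at a generic $s$ on the unit circle gives $\det U=e^{2i\Phi(U_{22})}\det V$, so the stated phase lifts $V$.

For $0\le s<1$ we have $\Phi(U(s))=\Phi(U_{22})+\Phi(sV)$. Indeed, both sides are continuous arguments of the same nonzero determinant, and they agree at $s=0$.

Now let $s\to1$. Clearly $\Phi(sV)\to\Phi(V)$. By first-order perturbation theory, the eigenvalues of $U(s)$ that tend to $1$ are $1-(1-s)\mu+o(1-s)$. Here $\mu$ runs over the eigenvalues of the form $|x|^2$ on $\ker(U-I)$, which is positive definite because $x$ determines $y$. Their contributions to $\Phi$ therefore tend to zero, and $\Phi(U(s))\to\Phi(U)$. Hence $\Phi(U)=\Phi(U_{22})+\Phi(V)$. ∎

We apply the lemma to the amplitudes of a site $0<k<n$ that lies between two elements $V$ and $W$ of a ring. There

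$$U_{22}=\begin{pmatrix}0&\rho_V\\ \rho'_W&0\end{pmatrix}.$$

Its eigenvalues are the two square roots of each eigenvalue of $\rho_V\rho'_W$, so $\Phi(U_{22})=\Phi(\rho_V\rho'_W)$. Thus *merging two neighbours by (10) changes neither the index nor the degeneracy of a ring*. When all elements are merged, the ring matrix is $Z^{-1}W_c$.

Now $W_c=S(M(T))$, and its phase is $\psi(T)$. To see the latter, replace $H''$ by $sH''$ with $0\le s\le1$. The two phases agree modulo $\pi$, are continuous in $s$, and vanish at $s=0$.

The same argument shows that the ring made of $r$ periods has index $\sigma_r$ and degeneracy $d_r$. That ring commutes with the translation by one period, and so splits into the $U_z$ with $z^r=1$. Therefore

$$\sigma_r=\sum_{z^r=1}{\rm ind}(U_z,\Psi),\qquad d_r=\sum_{z^r=1}\dim\ker(U_z-I),\tag{13}$$

which proves (12).

### 2.4 Stability against errors

Let the *gap* $\gamma_r$ be the smallest modulus of a nonzero principal eigenphase of the $U_z$ with $z^r=1$. The substitution $\xi_k=(a_k,e^{i\theta}b_k)$ shows that $\theta$ is an eigenphase of $U_z$ exactly when

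$$G_k\xi_{k-1}=e^{\theta J}\xi_k\quad(k=1,\dots,n),\qquad\xi_n=z\xi_0\tag{14}$$

has a nonzero solution. For an isolated orbit, $\gamma_r$ is thus the smallest extra rotation per slice that makes the $r$th repetition degenerate.

By an *error of size $\eta$* in a lifted unitary we mean any replacement

$$(U,\psi)\to(e^{iK}U,\ \psi+\tfrac12{\rm tr}K),\qquad K=K^\dagger,\quad\|K\|\le\eta.\tag{15}$$

We admit two sources of error, with no assumption of randomness.

- **Data.** We know only symplectic matrices $\hat G_k$ with $S(\hat G_k)=e^{iK}S_k$ for some Hermitian $K$, depending on $k$, with $\|K\|\le\varepsilon$. They are lifted by (9).
- **Arithmetic.** Each $W_j$ in (11) suffers an error of size $\eta$ before it is used further.

For the data it suffices that $\|\hat G_k-G_k\|\le\sin(\varepsilon/2)$. Indeed, with $\Pi_\pm=(I\pm\Sigma)/2$ we have $S(G)(\Pi_++\Pi_-G)=\Pi_+G+\Pi_-$, and hence

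$$S(\hat G)-S(G)=(\Pi_+-S(G)\Pi_-)\,(\hat G-G)\,(\Pi_++\Pi_-\hat G)^{-1}.$$

Both outer factors have norm at most $\sqrt2$. Non-symplectic data are treated in section 3.1.

Degenerate paths are commonly resolved by a small rotation [9]. Accordingly, we allow the sweep to be run with a *shift* $\theta$: each scattering matrix is multiplied by $e^{i\theta}$ and its phase is raised by $N\theta$. Let $\hat\sigma_r(\theta)$ be the value of (12) after such an inexact, shifted sweep.

**Theorem 1.** *Let $\ell+\varepsilon<\pi$ and $\delta=\varepsilon+\eta$. The following statements hold for all $N$, $n$ and $r$.*

*(a) If $d_r=0$ and $\delta<\gamma_r$, then $\hat\sigma_r(0)=\sigma_r$.*

*(b) For any degeneracy, if $\delta<\theta<\gamma_r-\delta$, then*

$$\sigma_r=\tfrac12\big[\hat\sigma_r(\theta)+\hat\sigma_r(-\theta)\big],\qquad d_r=\hat\sigma_r(\theta)-\hat\sigma_r(-\theta).$$

*(c) Whatever the gap, every $\theta>\delta$ gives the enclosure*

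$$\hat\sigma_r(-\theta)\le\sigma_r-\tfrac12d_r,\qquad \sigma_r+\tfrac12d_r\le\hat\sigma_r(\theta).$$

*Proof.* Define

$$\sigma_r(\theta)=\sum_{z^r=1}{\rm ind}(e^{i\theta}U_z,\Psi+nN\theta).$$

By (4) and (13), this function is nondecreasing and equals $\sigma_r\pm d_r/2$ for $0<\pm\theta<\gamma_r$. All three statements therefore follow from

$$\sigma_r(\theta-\delta)\le\hat\sigma_r(\theta)\le\sigma_r(\theta+\delta),\tag{16}$$

which we prove in three steps.

*The data errors form one error of size $\varepsilon$ in the ring.* Along $e^{isK}S_k$, $0\le s\le1$, the eigenphases move with speed at most $\varepsilon$. By lemma 1 they never reach $\pm\pi$. Hence (9) assigns to $\hat G_k$ the phase $\psi_k+\frac12{\rm tr}K$, as in (15). Different slices have different outputs, so their generators $K$ form a direct sum of norm at most $\varepsilon$.

*The arithmetic errors form one error of size $\eta$ in the ring.* The error $e^{iK_j}$ of stage $j$ acts on the outputs of $W_j$, which are $a_{c+j}$ and $b_{c-j}$. Insert it into the ring on these outputs, just before the feedback. Different stages act on disjoint sets of amplitudes. The $K_j$ therefore form a direct sum of norm at most $\eta$.

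Now eliminate the sites of this ring in the order $c$; $c-1,c+1$; $c-2,c+2$; and so on. When the sites $c\pm j$ are eliminated, the errors of the stages up to $j$ have been absorbed into $W_j$. The later errors multiply only rows that are retained, so they commute with the elimination in lemma 2. The elimination thus reproduces the inexact sweep, including its phases. Consequently $\hat\sigma_r(\theta)$ is the sum of the exact indices of the rings $e^{i\theta}U_z$, each subjected to one error of size $\varepsilon$ and one of size $\eta$.

*An error is bounded by scalar shifts of the same size.* For $\|K\|\le\eta$, put $K(s)=(1-s)K+s\eta I$. The path $U(s)=e^{iK(s)}U$ satisfies ${\rm d}U/{\rm d}s=i(\eta I-K)U(s)$, so none of its eigenphases decreases. As $f$ is nondecreasing, the index of (15) is at most the index obtained with $K=\eta I$. In the same way it is at least the index obtained with $K=-\eta I$. Applying this to the two errors in turn gives (16). ∎

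Part (c) certifies a result without any knowledge of the gap. If $\hat\sigma_r(\theta)=\hat\sigma_r(-\theta)$, the orbit is nondegenerate and this number is its index. If symmetries imply $d_r\ge d$ and the two numbers differ by $d$, then $d_r=d$ and $\sigma_r$ is their mean. No assumption on Jordan blocks or multiple eigenvalues is needed anywhere.

### 2.5 Analytical examples

Consider first the orbit along the $j$th axis of a harmonic oscillator with arbitrary frequencies $\omega_1,\dots,\omega_N$. In scaled coordinates $m_F=1$, and each transverse block is a rotation with $S=e^{i\omega_it}I$. Equations (4) and (5) give

$$\sigma_r=2r+\sum_{i\ne j}\big(\lfloor r\omega_i/\omega_j\rfloor+\lceil r\omega_i/\omega_j\rceil\big).$$

For irrational ratios this is the formula in [4]. For the isotropic oscillator it gives $2Nr$, which for $N=2$ is the value $4r$ supported there by the exact trace formula.

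Next take the linear system with $N=1$ and $G_k={\rm diag}(e^s,e^{-s})$, $0<s<\pi$. Equation (14) requires $e^{-\theta J}G_k$ to have an eigenvalue of modulus one. This means $|\cos\theta|\cosh s\le1$, and equality is attained for $z=1$. Therefore

$$\gamma_r=\arccos(1/\cosh s),\qquad{\rm tr}\,M(T)=2\cosh ns.\tag{17}$$

For $s=1$, an error of $0.8$ radians in every slice is harmless, however large $n$ and the trace become.

### 2.6 Optimality and relation to earlier approaches

By a *method* we now mean any rule that assigns an index to approximate steps $\hat G_k$ of a linear system (1). Its computational cost is unrestricted.

**Theorem 2.** *The thresholds of theorem 1 are sharp in the following sense.*

*(a) If $\ell+\varepsilon\ge\pi$ and $\varepsilon<\pi$, no method is correct for all systems. This includes exact data with $\ell=\pi$.*

*(b) Take any system with $d_r=0$ and $\ell+\gamma_r<\pi$. Every method that is correct on all exact data with slice bound below $\pi$ fails for this system on some data with $\varepsilon=\gamma_r$.*

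*(c) For $0<\gamma\le\pi/n$, no method with $\varepsilon=\gamma/2$ is correct for all systems, degenerate or not, with $\gamma_1\ge\gamma$.*

*Proof.* (a) Let $H''=\pm(\pi-\varepsilon)I/t_1$ on the first slice and $H''=0$ elsewhere. The two systems have $\sigma_1=\pm N$. Both admit the data $\hat G_1=-I$ and $\hat G_k=I$ for $k>1$. Their gap $(\pi-\varepsilon)/n$ exceeds $\varepsilon$ when $\varepsilon$ is small, so this obstruction is independent of the one in (b).

(b) By (2), $S(e^{\theta J/2}G_ke^{\theta J/2})=e^{i\theta}S_k$. These modified steps are the exact data of a second system, with slice bound $\ell+|\theta|$ and index $\sigma_r(\theta)$. They are also data for the given system with $\varepsilon=|\theta|$. For at least one of $\theta=\pm\gamma_r$, we have $\sigma_r(\theta)\ne\sigma_r$.

(c) The uniform rotations with $G_k=I$ and $G_k=e^{\gamma J}$ have gaps $2\pi/n$ and $\gamma$, and indices $0$ and $N$. Both admit the data $\hat G_k=e^{\gamma J/2}$. ∎

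Methods that work with the accumulated matrizant, as in [4, 13, 14], cannot have a tolerance of this kind. Let $T$ be a positive integer and compare

$$M(t)={\rm diag}(e^{2t},e^{-2t})\oplus{\rm diag}(e^t,e^{-t}),\qquad M'(t)=\big(I\oplus e^{2\pi J\max(0,\,t-T+1)}\big)M(t).$$

Their indices are $0$ and $2$. Yet for all $0\le t\le T$,

$$\|M'(t)-M(t)\|\le2e^{1-T}\|M(t)\|.$$

If the matrizant is known only to a given relative accuracy in norm, telling them apart requires a number of digits proportional to $T$. For our method, slices of duration $1/4$ give $\ell<2$. By (14) and (17), both systems then have the gap $\arccos(1/\cosh\frac14)$ for every $T$, since the extra rotations commute with $J$.

Replacing transfer matrices by scattering matrices is a familiar remedy in optics [19]. By itself it does not give theorem 1. Suppose that one sweeps in the natural order, $W_j=S_j\star W_{j-1}$, and commits the error ${\rm diag}(I,e^{i\eta}I)$ at each stage. By (10) these factors accumulate on the lower block row. For $\eta=2\pi/n$ the final matrix is unchanged, but $\psi$ has grown by $\pi N$. The index $\sigma_1$ is then wrong by $N$, whatever the gap.

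The order (11) amounts to the standard folding of a periodic boundary value problem. What matters here is that it places the errors of different stages on disjoint amplitudes. The general strategy of a backward error followed by a monotonicity argument goes back to Kahan's analysis of Sturm counts for tridiagonal matrices [20].

## 3 Applications

### 3.1 Floating-point arithmetic

We now show that ordinary arithmetic fits the error model of section 2.4. An elementary function counts as one operation.

**Theorem 3.** *There are absolute constants $C$ and $p$ with the following property. Let $\ell\le3$, and let a bound $0<\gamma\le\min(1,\gamma_r)$ be given. Suppose that*

$$u\le(\gamma/CN)^p,$$

*that the unit roundoff is $u$, and that the data are arbitrary real matrices with $\|\hat G_k-G_k\|\le u$. Then $\sigma_r$ and $d_r$ are obtained exactly in $O((n+r)N^3)$ operations. The working storage consists of $O(N^2)$ floating-point numbers and a fixed number of integer counters.*

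*Proof.* Write $O^*(u)$ for a quantity bounded by $C'(N/\gamma)^{p'}u$, with $C'$ and $p'$ absolute. Each of the finitely many such bounds below is as small as we need once $C$ and $p$ are large.

*Matrices.* We invert only $\bar P$ and $I-\rho_V\rho'_W$. Their singular values lie in $[1,\cosh3]$ and $[1-\tanh3,2]$ respectively. Products, and inverses and determinant phases of well-conditioned matrices computed by Householder factorization, have errors $O^*(u)$ [21]. So one stage of (11) commits an error of at most $u_0=O^*(u)$, including the data error. It is also Lipschitz in $W_{j-1}$ near the unitary group, with an absolute constant $L$.

After each stage we apply $X\to X(3I-X^\dagger X)/2$. This keeps the unitary polar factor and reduces a small distance $x$ from it to at most $2x^2$. We let $u_0$ bound the rounding error of this operation too. Since $2(2Lu_0+u_0)^2+u_0\le2u_0$, the stored matrix stays by induction within $2u_0$ of its polar factor $\hat W_j$. The $\hat W_j$ therefore form an inexact sweep with $\varepsilon=0$ and $\eta=O^*(u)\le\gamma/8$.

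*Phases.* Suppose that $B=I-X$ has norm at most $2$ and Hermitian part at least $\beta I$, with $\beta>0$. All its Schur complements then have Hermitian part at least $\beta I$ and norm at most $2+4/\beta$. If $\beta$ is at least a constant times $\gamma^2$, Gaussian elimination without pivoting therefore yields the pivots with errors $O^*(u)$ [21].

The sum of the principal arguments of the pivots equals $\Phi(X)$. Indeed, both are continuous arguments of $\det B$ on the convex set of matrices with positive Hermitian part, and both vanish at $B=I$. In (9) we may take $\beta=1+\cos3$, and in (10) $\beta=1-\tanh3$.

After each stage we reset $\psi$ to the nearest point of $\frac12\arg\det\hat W_j+\pi\mathbb Z$ and keep the multiple of $\pi$ in an integer counter. The error before the reset is $O^*(u)$, so the correct point is selected. Hence the phase error does not accumulate.

*Final evaluation.* We run the sweeps with $\theta=\pm\gamma/2$. The eigenphases of $e^{i\theta}U_z$ are then at least $\gamma/2$ from zero. Those of $Z^{-1}\hat W_c$ are at least $\gamma/4$ from zero. Otherwise, a further error of size below $\gamma/4$ in the last stage would, by lemma 2, give the ring an eigenvalue $1$, although its total error is below $3\gamma/8$.

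So $\Phi(Z^{-1}\hat W_c)$ can be computed as above, with $\beta=1-\cos(\gamma/4)$. Each term of (12) is an integer and is found exactly by rounding. Theorem 1(b) completes the proof. ∎

Thus $O(\log(2N/\gamma))$ digits suffice, and no eigenvalue or eigenvector is computed.

### 3.2 Uniformly hyperbolic systems

Let $\Lambda$ be a compact invariant subset of an energy shell that contains no equilibria. Assume that it is uniformly hyperbolic: the transverse flow has an invariant splitting into exponentially contracted and expanded subspaces, with uniform constants and bounded projections.

Fix $\kappa>0$. Choose $h>0$ such that $h\max_\Lambda\|H''_\kappa\|\le3$ and all periods in $\Lambda$ are at least $2h$. Every periodic orbit in $\Lambda$ can then be cut into an even number of slices, each of duration between $h/2$ and $h$.

We claim that along every such orbit, all bounded two-sided sequences satisfy

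$$\sup_k|\xi_k|\le\Gamma\,\sup_k|\xi_k-G_k\xi_{k-1}|,\tag{18}$$

with a constant $\Gamma$ that does not depend on the orbit.

Each of the three diagonal blocks in (7) is uniformly hyperbolic. For the two scalar blocks this holds because $\kappa>0$ and $|v|$ is bounded above and below on $\Lambda$. Summing a geometric series over the past on the contracted subspace, and over the future on the expanded one, gives (18) for each block with a common constant $\Gamma_0$. Since $\|G_k\|\le e^3$, back substitution in the triangular system gives (18) with $\Gamma=3\Gamma_0(1+e^3\Gamma_0)^2$.

A solution of (14) extends to a bounded sequence with $|\xi_k-G_k\xi_{k-1}|\le|\theta|\,|\xi_k|$. Hence $d_r=0$ and $\gamma_r\ge1/\Gamma$ for all orbits and all $r$. Theorem 3 now gives the following result.

**Corollary.** *One fixed floating-point precision, and one fixed accuracy of the steps, suffice for the exact Maslov indices of all periodic orbits in $\Lambda$ and of all their repetitions. The cost is $O((T/h+r)N^3)$ operations.*

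### 3.3 Orbits with mixed stability

Elliptic and strongly hyperbolic blocks may coexist in higher dimensions. Let $d_r=0$, and let $M(T)$ be diagonalizable with eigenvalues $\mu_i$. In a periodic Floquet basis we have $G_k=B_kDB_{k-1}^{-1}$, where $B_n=B_0$, $D={\rm diag}(\lambda_i)$ and $\lambda_i^n=\mu_i$. Put

$$C_0=\max_k\|B_k\|\,\|B_k^{-1}\|,\qquad\Delta=\min\big(1,\min_i|\mu_i^r-1|\big).$$

For a solution of (14), the vectors $y_k=B_k^{-1}\xi_k$ obey $|y_k-Dy_{k-1}|\le C_0|\theta|\,|y_k|$. A Fourier expansion in $k$ gives $C_0|\theta|\ge\min|w-\lambda_i|$, where the minimum runs over $i$ and over $w^{nr}=1$.

If $x=|w-\lambda_i|\le1/(nr)$, then $|\mu_i^r-1|\le(1+x)^{nr}-1\le2nrx$. In all cases, therefore, $x\ge\Delta/(2nr)$, and

$$\gamma_r\ge\frac{\Delta}{2nrC_0}.$$

By theorem 3, $O(\log(nrNC_0/\Delta))$ digits suffice. The precision is governed by the distance from a bifurcation and by the conditioning of the Floquet basis. The size of the large multipliers does not otherwise enter.

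## 4 Summary

We have given a method for the Maslov indices of periodic orbits and their repetitions that needs no intrinsic coordinates, no Floquet decomposition and no monodromy matrix. It removes both restrictions of the recipe in [4], since it covers degenerate orbits and places no bound on the instability. Its errors do not add up along the orbit, and two shifted sweeps certify the result.

The three thresholds are optimal: $\pi$ for the length of a slice, the gap for the error in the nondegenerate case, and half the gap when degeneracy is allowed. These optimality statements concern the linear system (1), which for an autonomous orbit is the one with the Hessian (6). The index is canonically invariant, whereas $\ell$ and $\gamma_r$ depend on the slicing, on $\kappa$ and on the metric in which errors are measured. We have not optimized the constants of theorem 3 or tested an implementation.
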